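# Solitons of the staggered PT-symmetric ladder at arbitrary coupling: sharp thresholds for existence and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cubic ladder of PT-symmetric dimers with alternating orientation introduced by D'Ambroise, Kevrekidis and Malomed. Let γ be the gain-loss strength, κ the coupling within a rung, and C the coupling between rungs. Three sharp thresholds are proved. Solitons exist if and only if γ < κ + C. They fill the whole semi-infinite spectral gap if and only if γ ≤ κ + C/2. Spectrally stable solitons exist if and only if γ ≤ κ − C. Two further families fill the finite gap whenever it is open. The in-phase branches previously found numerically are shown to continue to every C, and the stability of one- and two-rung states is classified at weak coupling.

## I. Introduction

Discrete solitons in conservative waveguide arrays can be constructed by continuation from the anti-continuum limit (ACL) of uncoupled sites [2], or by variational methods, which need no small parameter. The latter give solitons throughout spectral gaps [3] and single-humped profiles [4,5].

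Balanced gain and loss generally destroy the variational structure. The existence proofs that we know for PT-symmetric lattices with Kerr nonlinearity are of two kinds. Some are perturbative: they treat weak coupling [6], large amplitude [7] or, for continuous potentials, the vicinity of a band edge [8]. The others use an exact reduction to a conservative scalar equation. Such a reduction holds for the ladder with all gain sites on one leg [9], whose solitons were analyzed at all couplings by Alexeeva, Barashenkov and Kivshar [10].

That reduction fails for the staggered ladder of Ref. [1]. Its authors solved the ACL, continued five families of solitons numerically, and computed their stability diagrams. They also showed that the zero background is unstable for γ > κ − C.

The aim of this work is an existence theory for this ladder with no small parameter, together with the exact parameter range that admits stable solitons. The main step is to find inequalities on the profile that cannot turn into equalities along a branch of solutions. The general strategy is that of nodal arguments in global bifurcation theory [11]. Our stability analysis builds on ideas developed for the conservative lattice [12,13].

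Section II introduces the variables we need. Section III treats the ACL, existence at arbitrary coupling (Theorem 1), and stability (Theorems 2 and 3). Section IV lists what remains open.

## II. The model

Let κ, γ, C > 0, and put

$$\epsilon=C/2,\quad \kappa_\pm=\kappa\pm C,\quad (Tf)_n=f_{n+1}+f_{n-1},\quad K=\kappa+\epsilon T .$$

The ladder of Ref. [1] is governed by

$$i\dot\Psi+K\Phi-C\Psi+\sigma|\Psi|^2\Psi=i\gamma\Psi,\qquad i\dot\Phi+K\Psi-C\Phi+\sigma|\Phi|^2\Phi=-i\gamma\Phi. \tag{1}$$

The map $(\Psi,\Phi)\mapsto e^{-2iCt}(\bar\Psi,-\bar\Phi)$ reverses σ and preserves κ, γ and C (cf. [6]). We therefore set σ = 1.

A *soliton* is a nonzero solution $e^{i\Lambda t}(u,v)$ with Λ real and $u,v\in\ell^2(\mathbb Z)$. With μ = Λ + C, it satisfies

$$Kv=(\mu+i\gamma-|u|^2)u,\qquad Ku=(\mu-i\gamma-|v|^2)v. \tag{2}$$

Substitute $\Psi=e^{i\Lambda t}(e^{-i\pi/4}P+e^{i\pi/4}Q)$ and $\Phi=e^{i\Lambda t}(e^{i\pi/4}P+e^{-i\pi/4}Q)$. Then $Z=(P,Q)$ obeys

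$$i\dot Z=(\mu-H-|Z|^2)Z-2i\,\mathrm{Im}(P\bar Q)\,JZ, \tag{3}$$

$$H=K\sigma_1+\gamma J,\qquad \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

The PT-symmetric solitons, $v=\bar u$, are the real stationary solutions $z=(p,q)$. With $\rho_n=p_n^2+q_n^2=|u_n|^2$, they satisfy

$$(\mu-\rho)p=(K+\gamma)q,\qquad(\mu-\rho)q=(K-\gamma)p. \tag{4}$$

A rung is in-phase, in the sense of Ref. [1], when $p_nq_n>0$. Equivalently to (4),

$$z_{n+1}+z_{n-1}=2B(\rho_n)z_n,\qquad B(\rho)=\frac1C\begin{pmatrix}\gamma-\kappa&\mu-\rho\\ \mu-\rho&-\gamma-\kappa\end{pmatrix}. \tag{5}$$

Multiply (5) at n by $z_{n+1}$ and (5) at n+1 by $z_n$, and subtract. Since B is symmetric,

$$z_{n-1}\cdot z_{n+1}-z_n\cdot z_{n+2}=(\rho_n-\rho_{n+1})\left(1-\epsilon^{-1}z_n\cdot\sigma_1z_{n+1}\right). \tag{6}$$

The identity $H^2=K^2-\gamma^2$ gives the resolvent

$$(\zeta-H)^{-1}=\frac{\zeta+H}{\xi^2-K^2}=\sum_\pm\frac{\zeta+\gamma J\pm\xi\sigma_1}{2\xi}\,(\xi\mp K)^{-1},\qquad \xi^2=\zeta^2+\gamma^2. \tag{7}$$

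Put $\mu_\pm=\sqrt{\kappa_\pm^2-\gamma^2}$. For γ < κ₊ the real spectrum of H leaves the gaps μ > μ₊ and μ < −μ₊. We call the first one the *semi-infinite gap*. For γ < κ₋ there is also the *finite gap* |μ| < μ₋. In any gap the origin is a hyperbolic fixed point of (5), so solutions that tend to zero decay exponentially.

Linearizing (3) with $Z=z+X+iY$ gives $(\dot X,\dot Y)=\mathcal L(X,Y)=(L_-Y,-L_+X)$, where

$$L_+=\mu-H-\rho-2zz^T,\qquad L_-=\mu-H-\rho-2(Jz)(Jz)^T,$$

and the last terms act rung by rung. Note that $L_-z=0$.

A soliton is *spectrally stable* if the spectrum of its linearization on ℓ² is imaginary. A number λ ≠ 0 belongs to the spectrum of $\mathcal L$ exactly when $-\lambda^2$ belongs to that of $L_+L_-$.

## III. Discrete solitons and their stability

### A. The anti-continuum limit

Let γ < κ, $s=\sqrt{\kappa^2-\gamma^2}$ and $H_0=\kappa\sigma_1+\gamma J$. At C = 0 an excited rung carries $\pm z^\tau$, where [1]

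$$z^\tau=\sqrt{\rho/2\kappa}\,\left(\sqrt{\kappa+\gamma},\ \tau\sqrt{\kappa-\gamma}\right),\qquad \rho=\mu-\tau s>0 .$$

The rung is in-phase for τ = +1 and out-of-phase for τ = −1.

On such a rung $L_+z=-2\rho z$ and $L_-z=0$. By taking traces, the remaining eigenvalues of $L_+$ and $L_-$ are $2\tau s$ and $2(2\tau s-\mu)$. Hence $L_+L_-$ has the eigenvalues 0 and

$$\omega_\tau^2=4s(2s-\tau\mu).$$

On an empty rung its eigenvalues are $(\mu\pm s)^2$.

If μ ≠ ±s, the Jacobian $L_+$ is invertible. Apply the implicit function theorem in ℓ² with weight 1 + |n|, as in [2,6]. Any state excited on a finite set S then continues uniquely and analytically to small C, with

$$\sum_n\mathrm{dist}(n,S)\,\rho_n=O(C^2). \tag{8}$$

### B. Discrete solitons at arbitrary C > 0

A profile is *site-centered* if it is invariant under n → −n, and *bond-centered* if it is invariant under n → 1 − n. In the finite gap we use the staggered form

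$$p_n=(-1)^n(x_n+y_n)/\sqrt2,\qquad q_n=(-1)^n(y_n-x_n)/\sqrt2 .$$

With Δ = T − 2 and ρ = x² + y², Eq. (4) becomes

$$\epsilon\Delta x=(\kappa_-+\mu-\rho)x-\gamma y,\qquad \epsilon\Delta y=(\kappa_--\mu+\rho)y-\gamma x. \tag{9}$$

**Theorem 1.**

(a) *If γ ≤ κ + C/2, then for every μ > μ₊ there is a bond-centered soliton with p, q > 0 and with ρ nonincreasing away from the center. If γ ≤ κ, there is also a site-centered one.*

(b) *If γ < κ − C, then for every |μ| < μ₋ Eq. (9) has a site-centered and a bond-centered soliton with x, y > 0.*

(c) *If γ < κ + C, there is a soliton for every μ > μ₊ close enough to μ₊.*

(d) *Every soliton, PT-symmetric or not, satisfies* $\gamma^2+\min(\mu,0)^2<(\kappa+C)^2$. *If γ > κ + C/2, there are no solitons for large μ.*

In particular, when γ < κ − C and μ lies outside the spectrum of H, a soliton exists if and only if μ > −μ₊.

We prove (a) and (b) in three steps.

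#### 1. Inequalities preserved on a finite ladder

For large N, keep the rungs 1 − N ≤ n ≤ N (bond-centered, n₀ = 1) or |n| ≤ N (site-centered, n₀ = 0). Set z = 0 elsewhere. Among profiles with the chosen symmetry, define an open cone $\mathcal O$ by one of the following lists, imposed for n₀ ≤ n ≤ N.

- **(B)** Bond-centered, γ ≤ κ + ε: $\ p_n,q_n>0,\ \ \rho_n>\rho_{n+1},\ \ p_n>p_{n+1}$.
- **(S)** Site-centered, γ ≤ κ: $\ p_n,q_n>0,\ \ \rho_n>\rho_{n+1},\ \ p_n>p_{n+2}$.
- **(G)** Either centering, γ < κ₋, μ < μ₋: $\ x_n,y_n>0,\ \ x_n>x_{n+1},\ \ w_n>w_{n+1}$, where w = x + y.

**Lemma 1.** *A nonzero solution of the truncated equations that lies in the closure of $\mathcal O$ lies in $\mathcal O$. In cases (B) and (S) it also satisfies*

$$p_n>p_{n+2},\qquad q_n\ge q_{n+2}\qquad(n_0\le n\le N). \tag{10}$$

*Proof in cases (B) and (S).* Put $c=(\kappa+\gamma)/\epsilon$ and $\delta=(\gamma-\kappa)/\epsilon$. Then c > |δ| and δ ≤ 1, with δ ≤ 0 in case (S). Let $f=(T-\delta)p$ and $b=(T+c)q$, so that (4) reads

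$$(\mu-\rho)p=\epsilon b,\qquad(\mu-\rho)q=\epsilon f .$$

If $p_n=0$, the first equation gives $q_n=q_{n\pm1}=0$, and the second gives $p_{n\pm1}=0$. The zero spreads over the ladder, which is impossible. So p > 0.

Since $f_n\ge p_{n+1}$ for n ≥ n₀, we get $q_n>0$ on all rungs except possibly the two end ones. Hence b > 0 and μ − ρ > 0 on the whole ladder.

Define $g=\epsilon/(\mu-\rho)$ on the ladder and g = 0 off it. Then g is nonincreasing for n ≥ n₀, and on all of ℤ

$$q=gf,\qquad p=gb. \tag{11}$$

*Monotonicity in case (S).* Here $f_N>0$, so q > 0. Let $U_n=z_n-z_{n+2}$, and note that $U_{-1}=0$. For n ≥ 0,

$$f_n-f_{n+2}=U^p_{n-1}+U^p_{n+1}-\delta U^p_n\ge U^p_{n+1}.$$

So (11) gives $U_n^q\ge g_nU^p_{n+1}\ge0$. In the same way $U^p_n\ge g_nU^q_{n+1}$. Since $U_N=z_N>0$, downward induction proves (10).

*Monotonicity in case (B).* Suppose $p_n=p_{n+1}$, and take the largest such n < N. Let $\chi_m$ be the indicator of [1 − m, m]. Then

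$$p=\sum_{m\ge1}(p_m-p_{m+1})\chi_m,\qquad g=\sum_{l\ge1}(g_l-g_{l+1})\chi_l,$$

with nonnegative coefficients. By (11), the quantity

$$b_n-b_{n+1}=q_{n-1}+(c-1)(q_n-q_{n+1})-q_{n+2}$$

is bilinear in (p, g). To the right of the center, $(T-\delta)\chi_m$ equals 2 − δ before m, 1 − δ at m, 1 at m + 1, and 0 afterwards. So the value of $b_n-b_{n+1}$ on the pair $(\chi_m,\chi_l)$ is zero if m < n − 2 or l < n − 1. Otherwise, for m ≠ n, it is as follows.

| | l = n−1 | l = n | l = n+1 | l ≥ n+2 |
|---|---|---|---|---|
| m = n−2 | 1 | 1 | 1 | 1 |
| m = n−1 | 1−δ | c−δ | c−δ | c−δ |
| m = n+1 | 2−δ | c(2−δ) | c+1−δ | c−δ |
| m = n+2 | 2−δ | c(2−δ) | 2−δ | 1 |
| m ≥ n+3 | 2−δ | c(2−δ) | 2−δ | 0 |

The term m = n is absent because $p_n=p_{n+1}$. All entries are nonnegative, and the term m = n + 1, l = N is positive. Thus $b_n>b_{n+1}$, and (11) gives $p_n>p_{n+1}$, a contradiction.

So p decreases strictly. It follows that $f_N>0$, and hence $q_N>0$. For n ≥ 1,

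$$f_n-f_{n+2}=p_{n-1}-p_{n+3}-\delta(p_n-p_{n+2})\ge0,$$

which gives (10).

*Monotonicity of ρ.* Suppose $\rho_n=\rho_{n+1}$ with n₀ ≤ n < N. By (6) and (10),

$$z_{n-1}\cdot z_{n+1}=z_n\cdot z_{n+2}<\rho_n=\rho_{n+1}.$$

If n > n₀, the left side exceeds $\rho_{n+1}$ by (10). If n = 0 in case (S), it equals $\rho_1$. Both are contradictions.

There remains n = 1 in case (B). Then $g_1=g_2$, and $p_1>p_2$ forces $q_1<q_2$. Thus $f_1<f_2$, which means $p_2-p_3<\delta(p_1-p_2)$. Consequently 0 < δ ≤ 1 and

$$f_2-f_3=(p_1-p_2)-\delta(p_2-p_3)+(p_3-p_4)>0 .$$

So $q_2>q_3$, and $z_0\cdot z_2=z_1\cdot z_2>z_1\cdot z_3$. This contradicts (6).

*Proof in case (G).* By (9), a zero of x or y spreads over the ladder. So x, y > 0.

Let $d=\sqrt{\mu^2+\gamma^2}$ and $\theta=(d+\mu)/\gamma$. Equation (9) gives

$$(\kappa_-+d-\epsilon\Delta)(y-\theta x)=-\rho\,(y+\theta x)\le0 .$$

The maximum principle yields y ≤ θx. With D = x − y, this says $-D\le\mu w/(d+\gamma)$. If ρ < μ and D < 0 at some rung, then 0 < μ < μ₋, and at that rung

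$$(\rho-\mu)D\le\frac{\mu^2w}{d+\gamma}=(d-\gamma)w<(\kappa_--\gamma)w. \tag{12}$$

Suppose $w_n=w_{n+1}$, with n < N largest. Then $\Delta w_n\ge0>\Delta w_{n+1}$. The sum of Eqs. (9) is $\epsilon\Delta w=(\kappa_--\gamma)w-(\rho-\mu)D$, so

$$(\rho_n-\mu)D_n\le(\kappa_--\gamma)w_{n+1}<(\rho_{n+1}-\mu)D_{n+1}.$$

By (12), both factors on the right are positive. But D = 2x − w gives $D_n\ge D_{n+1}>0$, and ρ = (w² + D²)/2 then gives $\rho_n\ge\rho_{n+1}$. This contradicts the last display.

Finally suppose $x_n=x_{n+1}$, with n < N largest. Then $y_n\ge y_{n+1}$, and (9) gives $\Delta x_n\le\Delta x_{n+1}$. This contradicts $\Delta x_n\ge0>\Delta x_{n+1}$. ∎

#### 2. Existence on a finite ladder

Fix μ in the relevant gap. For a parameter a ≥ 0, consider the system

$$(\mu'-H-a|Z_n|^2)Z=0,\qquad\|Z\|^2=1, \tag{13}$$

with real unknowns $Z\in\mathcal O$, ‖Z‖ < 2, and −κ − 1 < μ′ < μ.

By positivity, (4) and (9) imply $0\le a|Z_n|^2\le\mu'+\kappa$ for every solution in the closure of this domain. So μ′ ≥ −κ, and there are no solutions for large a.

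Let a = 0, and let φ > 0 be the cosine eigenvector of the truncated T, with eigenvalue $2\cos k_N$. Projecting a nonnegative solution onto φ shows that

$$\mu'=\sqrt{(\kappa+C\cos k_N)^2-\gamma^2}\ \ \text{in (B), (S)},\qquad \mu'=-\sqrt{(\kappa-C\cos k_N)^2-\gamma^2}\ \ \text{in (G)}.$$

This eigenvalue of H is algebraically simple and lies in (−κ − 1, μ). Its eigenvector is φ times a positive vector, which belongs to $\mathcal O$. Hence (13) has exactly one solution at a = 0, and it is nondegenerate.

The Brouwer degree of (13) is therefore ±1 at a = 0, and it is 0 for large a. So for some a > 0 a solution lies on the boundary of the domain. By Lemma 1, applied to $z=\sqrt a\,Z$, this solution has μ′ = μ. We obtain a solution $z^N\in\mathcal O$ with ρ ≤ μ + κ.

#### 3. The infinite ladder

The truncated K is symmetric, with spectrum in [κ₋, κ₊]. So the truncated $(\mu-H)^{-1}$ is bounded uniformly in N. The relation $z=(\mu-H)^{-1}\rho z$ then bounds max ρ from below. By monotonicity $\rho_{n_0}\ge\frac12\max\rho$. A subsequence of $z^N$ thus converges pointwise to a nonzero solution z on ℤ. We must show that z decays.

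In cases (B) and (S), Eq. (10) shows that $z_{2n}$ and $z_{2n+1}$ have limits $z_\infty$ and $z'_\infty$. These have equal length because ρ is monotone. With $B=B(|z_\infty|^2)$ we get $Bz_\infty=z'_\infty$ and $Bz'_\infty=z_\infty$. If the limits are nonzero, their sum is an eigenvector of B with eigenvalue 1. Since tr B ≠ 0, the number −1 is then not an eigenvalue, so $z'_\infty=z_\infty$.

In case (G), write z = (x, y). It converges to some $z_\infty$ by monotonicity, and it satisfies (5) with the symmetric matrix

$$B(\rho)=\frac1C\begin{pmatrix}\kappa+\mu-\rho&-\gamma\\-\gamma&\kappa-\mu+\rho\end{pmatrix}.$$

Assume $z_\infty\ne0$, so that $Bz_\infty=z_\infty$. Put $\beta=-2z_\infty\cdot B'z_\infty$, where $B'=dB/d\rho$.

- In cases (B) and (S), both components of $z_\infty$ are positive, and $\beta=4p_\infty q_\infty/C>0$.
- In case (G), $\rho_\infty=\mu+\mu_-$ and $y_\infty/x_\infty=\gamma/(\kappa_-+\mu_-)<1$. So $\beta=2(x_\infty^2-y_\infty^2)/C>0$.

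Consider the nonzero vectors $U_n=z^N_n-z^N_{n+2}$. They satisfy $U^p,U^q\ge0$ in cases (B) and (S), and $U^x,U^x+U^y\ge0$ in case (G). In each case

$$\alpha_n:=z_\infty\cdot U_n\ge\mathrm{const}\,|U_n|>0 .$$

For any L, we can make $z^N$ arbitrarily close to $z_\infty$ on L + 3 consecutive rungs, by choosing first the rungs and then N. Subtract (5) at n + 2 from (5) at n, and multiply by $z_\infty$. On these rungs,

$$\alpha_{n+1}+\alpha_{n-1}=(2-2\beta+o(1))\,\alpha_n\le(2-\beta)\,\alpha_n .$$

Summing against sin(πj/L), 0 < j < L, gives 2cos(π/L) ≤ 2 − β. This is false for large L.

Hence $z_\infty=0$, and z decays exponentially. Strict positivity follows as in Lemma 1. This proves (a) and (b).

#### 4. The thresholds

*Proof of (c).* In (7) take ζ = μ and ξ = κ + C cosh h, so that μ ↓ μ₊ as h ↓ 0. The kernel of $(\xi-K)^{-1}$ is $e^{-h|n-m|}/(C\sinh h)$, while $\|(\xi+K)^{-1}\|_{\ell^\infty\to\ell^\infty}\le1/(2\kappa)$.

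Work in the space of even functions $F\in L^\infty(\mathbb R,\mathbb R^2)$ that tend to zero at infinity. Define $\mathcal G_hF$ by averaging F over the cells |r − hn| < h/2, applying $Ch^2(\mu-H)^{-1}$, and reading the result as a step function. The bounds above give, in operator norm,

$$\mathcal G_h\to\mathcal G_0=\frac{\mu_+}{\kappa_+}\,\Pi\,e^{-|r|}*=\frac{2\mu_+}{\kappa_+}\,\Pi\,(1-\partial_r^2)^{-1}.$$

Here Π is the spectral projection of $\kappa_+\sigma_1+\gamma J$ onto its unit eigenvector **e** with eigenvalue μ₊.

A nonzero solution of $F=\mathcal G_h(|F|^2F)$ gives the soliton $z_n=h\sqrt C\,F(hn)$. At h = 0 this equation has the solution $F=\sqrt{\kappa_+/\mu_+}\,\mathrm{sech}(r)\,\mathbf e$. Its linearization is the identity minus a compact operator. A kernel element has the form $\phi\,\mathbf e$ with $\phi-\phi''=6\,\mathrm{sech}^2(r)\,\phi$, and all decaying solutions of this equation are odd. So the linearization is invertible, and the implicit function theorem proves (c).

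*Proof of (d).* Take the squared norms of Eqs. (2) and add them. The left sides sum to less than $\kappa_+^2(\|u\|^2+\|v\|^2)$, because K has norm κ₊ and no eigenvalues. The right sides sum to at least $(\gamma^2+\min(\mu,0)^2)(\|u\|^2+\|v\|^2)$. This proves the first claim.

For the second, let M be the largest modulus of a soliton over all sites. By (2), the modulus r at any site satisfies $|\mu-r^2|\,r\le\kappa_+M$. Hence $M^2=\mu+O(1)$. As μ → ∞, each ratio r/M is therefore o(1) or 1 − o(1), uniformly over sites and solitons.

Take a site of the latter kind on the rightmost rung that contains one. Its right neighbor has modulus o(M), so (2) gives γr ≤ (κ + ε + o(1))M. Solitons with arbitrarily large μ thus require γ ≤ κ + C/2. ∎

The next statement connects Theorem 1 with the continuation performed numerically in Ref. [1].

**Corollary.** *Fix γ < κ ≤ Λ. Take the ACL state with z⁺ on one rung, or on two adjacent rungs. It belongs to a connected set of solitons* $(C,z)\in[0,\infty)\times\ell^\infty$ *that contains a soliton for every C ≥ 0.*

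*Proof.* Here μ = Λ + C > μ₊ for all C. Fix C₁. The upper and lower bounds on solutions in $\mathcal O$ are uniform in N and in C ≤ C₁.

For small C, each $z_n$ is close to 0 or to z⁺, uniformly in N, and $z_{n_0}$ is close to z⁺. Suppose the last rung close to z⁺ has index n + 1 > n₀. Then the left side of (6) is positive and the right side is negative, which is impossible. So every solution in $\mathcal O$ is close to the stated ACL state.

By Step 2 and Section III A, for small C there is exactly one such solution, and it is nondegenerate. Thus the degree of (4) on $\mathcal O$, away from zero, is ±1. Lemma 1 excludes solutions on the boundary. The Leray–Schauder continuation principle [14] then gives, for each N, a continuum of solutions joining the ACL state to C = C₁.

Step 3 also applies when C varies with N and has a positive limit. Monotonicity then makes the convergence uniform in n. If C → 0, the solutions tend to the ACL state. So the continua lie in one compact set and share a point. Their set of limit points as N → ∞ is therefore connected [15]. It consists of solitons and reaches C₁, which was arbitrary. ∎

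### C. Stability of the solitons

The operators $L_\pm$ are not self-adjoint, so we must exclude unstable eigenvalues that could leave the continuous spectrum. The following estimate does this. It is in the spirit of Ref. [12].

**Lemma 2.** *Let γ ≤ κ − C. Let S be one rung or two adjacent rungs, and let $\mathcal L_S$ be the block of $\mathcal L$ on S. There is c₀ > 0, depending only on κ and γ, such that a number λ with Re λ ≠ 0 is not in the spectrum of $\mathcal L$ whenever*

$$C\,\|(\lambda-\mathcal L_S)^{-1}\|+C^{-1}\sum_n\mathrm{dist}(n,S)\,\rho_n\le c_0 .$$

*Proof.* At z = 0 the variables X ± iY turn $\mathcal L$ into ∓i(μ − H), which has imaginary spectrum. The soliton adds a compact perturbation, so it suffices to exclude eigenvectors.

Removing S leaves two half-ladders, each indexed by the distance from S. For 0 < |r| < 1, the resolvent of K on a half-line has the entries

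$$\big(\kappa+\epsilon(r+r^{-1})-K\big)^{-1}_{nm}=\epsilon^{-1}r^{|n-m|+1}\sum_{j=0}^{\min(n,m)-1}r^{2j}.$$

They are bounded by m/ε, uniformly in r.

We use (7) with the nonreal numbers ζ = μ ∓ iλ. Since K ≥ γ, the points ±ξ lie outside the spectrum of K. If |ξ| ≥ γ/2, the matrix coefficients in (7) have norm at most 3. If |ξ| < γ/2, the first form of (7) is bounded in operator norm in terms of κ and γ. As C < κ, in both cases the half-ladder resolvent R at z = 0 obeys $|R_{nm}|\le\mathrm{const}\cdot m/C$.

Let F′ be the part of an eigenvector outside S. Eliminating the part on S gives F′ = RG, where

$$|G_m|\le\mathrm{const}\left(\rho_m+\delta_{m1}\,C^2\|(\lambda-\mathcal L_S)^{-1}\|\right)\|F'\|_\infty .$$

So $\|F'\|_\infty\le\mathrm{const}\cdot c_0\|F'\|_\infty$. For small c₀ this forces F′ = 0, and then the part on S vanishes too. ∎

**Theorem 2.** *Spectrally stable solitons exist if and only if γ ≤ κ − C. In that case, for all large μ, there are an in-phase and an out-of-phase soliton concentrated on one rung. The out-of-phase one is spectrally stable. The in-phase one has the unstable eigenvalue* $2\sqrt{s\mu}+O(\mu^{-1/2})$.

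*Proof.* If γ > κ − C, the linearization at zero has unstable continuous spectrum [1]. The linearization at any soliton is a compact perturbation of it, so every soliton is unstable.

Let γ ≤ κ − C. Put η = 1/μ, $z=\sqrt\mu\,Z$ and $Z_0=A\mathbf e$, where **e** = (cos ϑ, sin ϑ). Equation (4) becomes

$$(1-|Z_n|^2)Z_n=\eta(HZ)_n\ \ (n\ne0),\qquad(1-A^2)A=\eta\,\mathbf e\cdot(HZ)_0,\qquad J\mathbf e\cdot(HZ)_0=0 .$$

At η = 0 we take $Z_n=0$ for n ≠ 0 and A = 1. The last equation reduces to γ − κ cos 2ϑ = 0, whose roots have κ sin 2ϑ = τs.

The Jacobian is block triangular, with diagonal blocks I, −2 and 2τs. The implicit function theorem gives a solution analytic in η, with

$$\mu-\rho_0=\tau s+O(\eta),\qquad\sum_n|n|\rho_n=O(\eta).$$

Take S = {0}. The matrix $\eta\mathcal L_S$ tends to a nilpotent one, so $\|(\lambda-\mathcal L_S)^{-1}\|=O(\eta)$ for $|\lambda|^2\ge\mu^2/2$. For large μ, Lemma 2 excludes unstable spectrum in that region.

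At η = 0 the operator $\eta^2L_+L_-$ vanishes on the central rung and is the identity elsewhere. So for large μ the spectrum of $L_+L_-$ in the disk of radius μ²/2 consists of two eigenvalues. One is 0, since $L_-z=0$. The other, ν, is real because the operator is real.

By first-order perturbation theory [16], their sum equals the trace of the central block up to O(1):

$$\nu=2(\mu-\rho_0)^2+2s^2-4\rho_0(\mu-\rho_0)+O(1)=-4\tau s\mu+O(1).$$

Thus ν > 0 for τ = −1. For τ = +1 there is the real eigenvalue $\lambda=\sqrt{-\nu}$. ∎

We finally classify the one- and two-rung families at weak coupling. Write a two-rung ACL state as $(z^\tau,\varsigma z^{\tau'})$, where ς = ±1 is the relative sign.

**Theorem 3.** *Fix γ < κ and μ. If an in-phase rung is excited, assume μ/s ∉ {2√2 − 1, 2}. If an out-of-phase rung is excited, assume μ/s ∉ {1, 1 + 2√2, 7}. Then for all sufficiently small C the stability of the continued state is as follows.*

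| Excited rungs | Spectrally stable if and only if |
|---|---|
| one in-phase | μ < 2s |
| one out-of-phase | always |
| two in-phase | μ < 2s and ς = −1 |
| two out-of-phase | ς = +1 |
| one of each type | μ < 2s and ς = −1 |

*Proof.* The hypotheses say that μ ≠ ±s and that each relevant $\omega_\tau^2$ differs from 0 and from $(\mu\pm s)^2$. For a mixed pair also $\omega_+^2\ne\omega_-^2$.

Choose small disjoint disks around 0 and the $\omega_\tau^2$. By (8) and Lemma 2, for small C the spectrum of $L_+L_-$ outside these disks lies in [0, ∞).

The eigenvalues near $\omega_\tau^2$ are simple, and hence remain real. For two rungs of equal type this holds separately in the even and odd subspaces. These eigenvalues cause instability exactly when an in-phase rung is present and μ > 2s.

For one rung, the only eigenvalue near 0 is 0 itself. For two rungs a and b there is one more, ν, which is real. We compute it to first order, following the method of Ref. [13].

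At C = 0, the left null vector ℓ of $L_-$ on an excited rung, normalized by ℓ·z = 1, is given by

$$\rho\,\ell^T=z^T-\frac{z^T(\tau s-H_0)}{2(2\tau s-\mu)} .$$

Let $\tilde\ell$ be the left null vector of $L_+L_-$ with the same normalization. Since $L_+z=-2\rho z$, it satisfies $\tilde\ell^{\,T}L_+=-2\rho\,\ell^T$.

Let $L_-'$ be the first-order change of the diagonal block of $L_-$. Expanding $L_-z=0$ on rung a gives $\ell_a\cdot L_-'z_a=\epsilon\,\ell_a\cdot\sigma_1z_b$. The sum of the two small eigenvalues is therefore

$$\nu=-C\left(\rho_a\,\ell_a\cdot\sigma_1z_b+\rho_b\,\ell_b\cdot\sigma_1z_a\right)+O(C^2).$$

Inserting $z^\tau$ and $H_0\sigma_1=\mathrm{diag}(\kappa+\gamma,\kappa-\gamma)$ gives

$$\nu=-2C\varsigma\,\frac{\rho\,(\kappa^2-\tau s\rho)}{\kappa\,(2\tau s-\mu)}+O(C^2)\quad\text{(equal types)},$$

$$\nu=-2C\varsigma\,\frac{\gamma\mu\sqrt{\mu^2-s^2}}{4s^2-\mu^2}+O(C^2)\quad\text{(mixed pair)}.$$

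Stability requires ν ≥ 0. For in-phase rungs μ < 2s means ρ < s, so κ² − sρ > 0. The table follows. ∎

At weak coupling, Theorem 3 proves the instability of two equal in-phase rungs observed in Ref. [1]. It also shows that reversing their relative sign stabilizes them when μ < 2s, and that the mixed pair has two versions, of which at most one is stable.

## IV. Conclusions

The staggered ladder has three exact thresholds. Solitons exist for γ < κ + C, they fill the semi-infinite gap for γ ≤ κ + C/2, and stable ones exist for γ ≤ κ − C. The last result shows that the necessary condition of Ref. [1] is also sufficient. In the unbroken phase γ < κ − C, existence is settled for every propagation constant outside the linear spectrum.

Several questions remain open. We have not proved uniqueness of the profiles, or determined the full range of μ when κ + C/2 < γ < κ + C. Our stability results for individual solitons in the unbroken phase cover weak coupling away from five exceptional values of μ/s, and large μ at any coupling. The intermediate parts of the diagrams of Ref. [1] still rest on numerics, and nonlinear stability is not addressed here.
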